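\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Or}{O}

\title{Even rootless lattices of minimal determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in each rank $n\leq 23$ there is exactly one even positive definite lattice without roots of minimal determinant. It is the lattice $K_n$ of the Coxeter--Todd series for $n=11,12,13$, and the laminated lattice $\Lambda_n$ otherwise. We also find all determinants of even rootless lattices of ranks $22$ and $23$, and show that the set of determinants is not invariant under $n\mapsto 24-n$. This settles two questions of Kedlaya. As an application, rank and determinant alone detect certain symplectic group actions on K3 surfaces and cubic fourfolds.
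\end{abstract}
\maketitle

\section{Introduction}

A \textit{root} of an even positive definite lattice is a vector of norm $2$, and the lattice is \textit{rootless} if it has no roots. Up to sign, the orthogonal complement of an ample class in the Néron--Severi lattice of a K3 surface is rootless. So is the lattice of primitive algebraic classes of a smooth cubic fourfold.

Kedlaya \cite[Theorem 1.1]{Ked} proves, with computer assistance, that the smallest determinant of a rootless lattice of rank $n\leq 23$ is the number $\delta_n$ of Table~\ref{tab:delta}. In \cite[Remark 1.6]{Ked} he leaves open the identification of the lattices that attain this bound. He also proposes to determine the set $\cS_n$ of all determinants of rootless lattices of rank $n$, and raises the question whether the symmetry $\delta_n=\delta_{24-n}$ extends to these sets.

\begin{table}[ht]
\caption{The minimal determinants $\delta_n=\delta_{24-n}$.}\label{tab:delta}
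\begin{tabular}{lcccccccccccc}
\toprule
$n$ & 1&2&3&4&5&6&7&8&9&10&11&12\\
$24-n$ & 23&22&21&20&19&18&17&16&15&14&13&12\\
\midrule
$\delta_n$ & 4&12&32&64&128&192&256&256&512&768&972&729\\
\bottomrule
\end{tabular}
\end{table}

In this paper we identify the lattices of minimal determinant in every rank $n\leq 23$, and we answer the question on symmetry in the negative by computing $\cS_{22}$. We do not determine $\cS_n$ for $3\leq n\leq 21$.

\subsection{Rootless lattices and sphere packings}
The value $\delta_n$ is attained by the densest known lattice packing in dimension $n$. This is the laminated lattice $\Lambda_n$, except for $n=11,12,13$, where it is the lattice $K_n$. All of them are sections of the Leech lattice \cite[Chapter 6]{CS}. The Coxeter--Todd lattice is $K_{12}$ and the Barnes--Wall lattice is $\Lambda_{16}$.

Uniqueness of these lattices is known in the following situations. For $n\leq 8$ the lattice $\Lambda_n$ is the unique densest lattice packing; see \cite{Vet} and \cite[Chapter 1]{CS}. The lattice packing problem in dimension $9$ is solved by Dutour Sikirić--van Woerden \cite{DvW}. Conway--Sloane \cite{CS82} classify laminated lattices up to rank $25$, and Plesken--Pohst \cite{PP} treat integral laminations generated by vectors of norm $4$. Both works assume a chain of dense sections. Scharlau--Venkov \cite{SV,SV2} show that $\Lambda_{16}$ and $K_{12}$ are the only rootless lattices in their genera. We make no assumption on sections, on generators or on the discriminant form.

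Determinant bounds for rootless lattices are applied to K3 surfaces over finite fields by Auel--Shaikh \cite{AS} and by Auel--Engel--Kedlaya--Shaikh \cite{AEKS}.

\subsection{Contents of the paper}
In Section~\ref{sec:prel} we collect the results that we need on discriminant forms, unimodular lattices and laminated lattices. In Section~\ref{sec:reg} we study homomorphisms from root lattices to finite abelian groups whose kernel is rootless.

Section~\ref{sec:class} contains the classification.

\begin{theorem}[see Theorem~\ref{thm:main}]
Let $N$ be a rootless lattice of rank $n\leq 23$ and determinant $\delta_n$. Then $N\cong K_n$ if $n\in\{11,12,13\}$, and $N\cong\Lambda_n$ otherwise.
\end{theorem}

Many genera have determinant $\delta_n$, and we avoid listing them by passing to a maximal even overlattice $M$ of $N$. There are at most two possibilities for the discriminant form of $M$, and $[M:N]\leq 16$ in all the cases we have to treat. We locate $M$ in an even unimodular lattice, following the method of Kneser \cite{Kne} and Nishiyama \cite{Nis}. The condition that $M\to M/N$ kills no root then determines $N$. The proof uses no computer, and it needs \cite{Ked} only to interpret $\delta_n$ as the minimum.

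In Section~\ref{sec:det} we turn to the sets of determinants.

\begin{theorem}[see Theorem~\ref{thm:det} and Corollary~\ref{cor:asym}]
A rootless lattice of rank $22$ and determinant $d$ exists if and only if $d\equiv 0,3 \pmod 4$, $d\geq 12$ and $d\neq 19,43$. We have $\cS_{23}=\cS_1$, whereas $\cS_{22}=\cS_2\sqcup\{67,163\}$.
\end{theorem}

In Section~\ref{sec:geom} we deduce a numerical criterion for a K3 surface or a cubic fourfold to carry a symplectic action of $\Z/3\Z$ or $(\Z/2\Z)^4$; see Corollary~\ref{cor:geom}.

\section{Preliminaries}\label{sec:prel}

\subsection{Lattices}
Unless stated otherwise, lattices are even and positive definite. The \textit{norm} of a vector $x$ is $x^2=(x,x)$. We write $L^\vee$ for the dual of $L$, $L(k)$ for $L$ with its form multiplied by $k$, and $[k]$ for the lattice generated by a vector of norm $k$. A sublattice of index $m$ in $L$ has determinant $m^2\det L$.

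The group $L^\vee/L$ has order $\det L$ and carries the \textit{discriminant form} $q_L$, with values in $\Q/2\Z$. A nondegenerate finite quadratic form has a \textit{signature} in $\Z/8\Z$, which is additive on orthogonal sums, and the signature of $q_L$ is $\rk L$. We use three facts from \cite[\S\S1.4--1.6]{Nik}.
\begin{itemize}
\item The even overlattices of $L$ correspond to the isotropic subgroups of $L^\vee/L$. Thus $L$ is \textit{maximal}, that is, it has no proper even overlattice, if and only if $q_L$ is anisotropic.
\item If $q_C\cong -q_M$, then $C$ and $M$ are the orthogonal complements of each other in an even unimodular lattice.
\item If $C$ is primitive in a unimodular lattice, then $\det C^\perp=\det C$.
\end{itemize}

Every Witt class of finite quadratic forms has a unique anisotropic representative. The structure of the Witt group therefore gives the following statement.

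\begin{lemma}[see {\cite[\S5.3]{DMNO}}]\label{lem:witt}
An anisotropic nondegenerate quadratic form on a group of order $2^a$ is determined by its signature and the parity of $a$. On $3$-groups there are four such forms: $0$, $q_{A_2}$, $q_{A_2}^{\oplus 2}$ and $q_{E_6}$. Their orders are $1,3,9,3$ and their signatures are $0,2,4,6$.
\end{lemma}

\subsection{Root systems and unimodular lattices}
We use the standard models $A_r\subset\Z^{r+1}$ and $D_r\subset \Z^r$, and we set $A_0=0$. The Weyl group of a root lattice $R$ is denoted by $W(R)$. It acts on every lattice containing $R$, and it acts trivially on $R^\vee/R$.

By a \textit{component} of a lattice we mean an irreducible component of the sublattice generated by its roots. Every irreducible root sublattice lies in one component. We use the following elementary facts without further mention.
\begin{itemize}
\item The lattice $A_r$ contains no $D_4$, and $D_r$ contains no $E_6$. The lattices $E_6$ and $E_7$ contain no $D_7$.
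\item A copy of $A_k$ in $A_r$ or $D_r$ involves at most $k+1$ coordinates. A copy of $D_k$ in $D_r$, with $k\geq4$, is the standard one on $k$ coordinates. The roots on the remaining coordinates are orthogonal to it.
\item The complements of $A_2$, $A_3$, $E_6$, $E_7$ in $E_8$ are $E_6$, $D_5$, $A_2$, $A_1$, respectively.
\end{itemize}

The even unimodular lattices of rank $16$ are $E_8^2$ and $D_{16}^+$, and the latter has root system $D_{16}$. In rank $24$ they are the Leech lattice and $23$ lattices with roots \cite{Nie}, \cite[Chapter 16]{CS}. These are determined by their root systems, which are
\begin{equation}\label{eq:niemeier}
\begin{gathered}
D_{24},\quad A_{24},\quad D_{16}E_8,\quad D_{12}^2,\quad A_{17}E_7,\quad A_{15}D_9,\quad A_{12}^2,\\
E_8^3,\quad D_{10}E_7^2,\quad D_8^3,\quad A_{11}D_7E_6,\quad A_9^2D_6,\quad A_8^3,\\
E_6^4,\quad D_6^4,\quad A_7^2D_5^2,\quad A_6^4,\quad A_5^4D_4,\quad D_4^6,\quad A_4^6,\quad A_3^8,\quad A_2^{12},\quad A_1^{24}.
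\end{gathered}
\end{equation}
In each case all components have the same Coxeter number $h$, there are $24h$ roots, and Venkov's identity \cite[Chapter 18]{CS} holds:
\begin{equation}\label{eq:venkov}
\sum_{r \text{ root}}(r,x)^2=2h\,x^2 \qquad\text{for all } x.
\end{equation}

\subsection{Laminated lattices}
Let $\Lambda_0=0$. Consider all Euclidean lattices of rank $n$, integral or not, that have minimal norm $4$ and contain a laminated lattice of rank $n-1$. Those of smallest determinant are called \textit{laminated}, and their determinant is denoted by $\lambda_n$.

\begin{theorem}[see \cite{CS82} and {\cite[Chapter 6]{CS}}]\label{thm:lam}
We have $\lambda_{11}=\lambda_{12}=\lambda_{13}=1024$. For every other $n$ with $1\leq n\leq 23$ we have $\lambda_n=\delta_n$, and there is a unique laminated lattice $\Lambda_n$ of rank $n$.
\end{theorem}

The solution of the lattice packing problem in dimension at most $8$ contains the following result.

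\begin{theorem}[see \cite{Vet} and {\cite[Chapters 1 and 6]{CS}}]\label{thm:low}
A rootless lattice of rank $n\leq 8$ has determinant at least $\delta_n$, with equality only for $\Lambda_n$. Moreover $\Lambda_6\cong E_6(2)$.
\end{theorem}

\section{Regular homomorphisms of root lattices}\label{sec:reg}

\begin{definition}
A homomorphism $\pi\colon M\to Q$ from a lattice to a finite abelian group is \textit{regular} if its kernel contains no root.
\end{definition}

\begin{lemma}\label{lem:order}
Let $\pi\colon R\to Q$ be regular, with image of order $m$.
\begin{enumerate}
\item If $R=A_r$, then $m\geq r+1$.
\item If $R=D_r$ and $m$ is odd, then $\pi$ extends to $\Z^r$, and the $\pi(e_i)$ have distinct classes in $\pi(R)/\{\pm1\}$. In particular $m\geq 2r-1$.
\item If $R=E_6$, then $m\geq 9$.
\item If $R=E_8$, then $m\geq 16$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the $r+1$ elements $\pi(e_i-e_1)$ are distinct. For (2), put $\pi(e_i)=\frac12\pi(2e_i)$ and use the roots $e_i\pm e_j$. Theorem~\ref{thm:low}, applied to the kernel, gives (4) and gives $m\geq 8$ in (3). If $m=8$ in (3), the kernel has determinant $192$, so it is $E_6(2)$. Its index is prime to $3$, so $q_{E_6}$ and $q_{E_6(2)}$ have isometric $3$-parts. This is false, because these parts have order $3$ and $2$ is not a square modulo $3$.
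\end{proof}

\begin{corollary}\label{cor:forbid}
Let $\pi\colon M\to Q$ be regular. If $|Q|=2$, then $M$ contains no $A_2$. If $|Q|=4$, it contains no $A_4$. If $|Q|=8$, it contains no $A_8$ or $E_6$. If $|Q|=9$, it contains no $A_9$ or $D_6$. In particular, if $|Q|\in\{8,9\}$, then $M$ contains none of $A_9$, $D_9$, $E_7$.
\end{corollary}

The case of equality for $E_6$ governs the ranks $11$, $12$ and $13$.

\begin{proposition}\label{prop:E6}
Let $\pi\colon E_6\to Q$ be regular, with $|Q|=9$.
\begin{enumerate}
\item The map $\pi$ is surjective and $Q\cong\F_3^2$.
\item Every regular homomorphism $E_6\to Q$ is of the form $\pi\circ\gamma$ with $\gamma\in W(E_6)$.
\item For every $\varpi\in E_6^\vee\setminus E_6$ and every $a\in Q$, there is $\gamma\in W(E_6)$ such that $\pi\circ\gamma=\pi$ and $\pi(\gamma\varpi-\varpi)=a$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Surjectivity follows from Lemma~\ref{lem:order}. A homomorphism $E_6\to\Z/k\Z$ is the pairing with some $x\in E_6^\vee$. Using the affine Weyl group, we move $x/k$ into the fundamental alcove. It then has Kac coordinates $s_i\in\Z_{\geq0}$ with $\sum n_is_i=k$, where $(n_i)=(1,1,1,2,2,2,3)$ are the marks of the extended Dynkin diagram. The nodes with $s_i=0$ form the Dynkin diagram of the roots in the kernel \cite[\S8.6]{Kac}. A regular homomorphism thus requires $k\geq 12$, so $Q$ is not cyclic.

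(2) Take $k=3$ and list the solutions of $\sum n_is_i=3$. The roots in the kernel of a nonzero homomorphism $E_6\to\F_3$ form one of the systems
\[
A_2^3,\quad A_4A_1,\quad D_4,\quad A_5,\quad D_5,
\]
which have $18$, $22$, $24$, $30$ and $40$ roots. In the first case $x$ is, up to $W(E_6)$ and $3E_6^\vee$, the fundamental weight of the branch node. This weight lies in $E_6$ and has norm $6$.

Each of the $72$ roots is mapped by $\pi$ into exactly one of the four lines of $Q$. Each line receives at least $18$ roots, so each receives a system $A_2^3$. Consider the nondegenerate five-dimensional quadratic space $V=E_6/3E_6^\vee$ over $\F_3$. We have shown that the transpose of $\pi$ embeds $\Hom(Q,\F_3)$ in $V$ as a totally isotropic plane $P$. The natural map
\[
\Or(E_6)=W(E_6)\times\{\pm1\}\longrightarrow \Or(V)
\]
is an isomorphism \cite[Chapter VI, \S4, Exercise 2]{Bou}. By Witt's theorem, $\Or(E_6)$ acts transitively on the regular homomorphisms $E_6\to Q$.

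It remains to find an element outside $W(E_6)$ that fixes $\pi$. Choose $u\in P^\perp\setminus P$, which is anisotropic. The vectors of norm $2$ in $V$ form one orbit, so they are all images of roots. Since $\pi$ kills the lifts of $u$, we get $u^2=1$. The reflection in $u$ fixes $P$ pointwise, hence it fixes $\pi$. If it belonged to the normal subgroup $W(E_6)$, this subgroup would contain both conjugacy classes of reflections, and so all of $\Or(V)$.

(3) The map $\tau(\gamma)=\pi(\gamma\varpi-\varpi)$ is a homomorphism from the stabilizer of $\pi$ in $W(E_6)$ to $Q$. It suffices to show that for $a\neq0$ its image contains $a$ or $-a$.

The roots mapped into $\F_3a$ form a system $A_2^3$. In its $i$-th factor choose roots $r_i,r_i',r_i''$ with sum zero. Their images are three nonzero elements of $\F_3a$ with sum zero, so they are equal. After a change of sign they are all equal to $a$. Let $\gamma_i$ be the reflection in $r_i'$ followed by the reflection in $r_i$. For $v\in E_6^\vee$ put $c_i(v)=(v,r_i-r_i') \bmod 3$. Then
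\[
\gamma_iv-v=-(v,r_i+r_i')\,r_i-(v,r_i')\,r_i',\qquad\text{hence}\qquad \pi(\gamma_iv-v)=-c_i(v)\,a .
\]
The value $c_i(v)$ is the class in $A_2^\vee/A_2\cong\F_3$ of the $i$-th projection of $v$. Since $E_6$ is an even overlattice of $A_2^3$ of index $3$, its image under $(c_1,c_2,c_3)$ is spanned by a vector $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ with $\varepsilon_i=\pm1$. The image of $E_6^\vee$ is the plane orthogonal to this vector. So $c=\varepsilon_1c_1-\varepsilon_2c_2$ vanishes on $E_6$ but not on $E_6^\vee$, and $c(\varpi)\neq0$. The element $\gamma=\gamma_1^{\varepsilon_1}\gamma_2^{-\varepsilon_2}$ satisfies $\pi(\gamma v-v)=-c(v)a$. It therefore fixes $\pi$, and $\tau(\gamma)=\pm a$.
\end{proof}

\section{Classification of rootless lattices of minimal determinant}\label{sec:class}

In this section $N$ is a rootless lattice of rank $n$ and determinant $\delta_n$, with $9\leq n\leq 23$. We choose a maximal even overlattice $M$ of $N$, and we put $Q=M/N$. The projection $\pi\colon M\to Q$ is regular.

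\subsection{The maximal overlattice}

\begin{lemma}\label{lem:glue}
There are an even unimodular lattice $U$ and a primitive sublattice $C\subset U$ such that $M=C^\perp$, and such that $n$, $C$, $\rk U$ and $|Q|$ appear in Table~\ref{tab:C}.
\end{lemma}

\begin{table}[ht]
\caption{Complements of the maximal overlattice. The entry $s$ is the signature of the $3$-part of $q_M$.}\label{tab:C}
\begin{tabular}{cclcc@{\qquad\qquad}cclcc}
\toprule
$n$&$s$&$C$&$\rk U$&$|Q|$&$n$&$s$&$C$&$\rk U$&$|Q|$\\
\midrule
9&0&$E_7$&16&16& 16&0&$0$&16&16\\
10&2&$E_6$&16&16& 17&0&$D_7$&24&8\\
10&6&$D_4\oplus A_2$&16&8& 18&2&$E_6$&24&8\\
11&2&$D_7\oplus E_6$&24&9& 18&6&$D_4\oplus A_2$&24&4\\
11&6&$A_3\oplus A_2$&16&9& 19&0&$D_4\oplus A_1$&24&4\\
12&4&$A_2\oplus A_2$&16&9& 20&0&$D_4$&24&4\\
13&2&$D_5\oplus E_6$&24&9& 21&0&$A_1^3$&24&2\\
13&6&$D_9\oplus A_2$&24&9& 22&2&$A_2(2)$&24&1\\
14&2&$D_4\oplus E_6$&24&8& 22&6&$A_2$&24&2\\
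14&6&$A_2$&16&16& 23&0&$[4]$&24&1\\
15&0&$A_1$&16&16& &&&&\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The form $q_M$ is anisotropic and $\delta_n=|Q|^2\det M$. If $3\nmid\delta_n$, then $s=0$. If $3$ divides $\delta_n$ to an odd power, then $s\in\{2,6\}$ by Lemma~\ref{lem:witt}. In the remaining case $n=12$ the $2$-part is trivial, so $s=4$. Thus the table lists all possible pairs $(n,s)$.

In each entry $q_C$ is anisotropic, its $3$-part has signature $-s$, the rank of $C$ is congruent to $-n$ modulo $8$, and $\delta_n/\det C$ is a square. Hence the $2$-parts of $q_C$ and $-q_M$ have the same signature, and their orders differ by a square factor. Lemma~\ref{lem:witt} gives $q_C\cong-q_M$. This yields $U$, and also $|Q|^2=\delta_n/\det C$.
\end{proof}

\begin{proposition}\label{prop:M}
One of the following holds.
\begin{enumerate}
\item[(a)] $n=9$ and $M\cong E_8\oplus A_1$, or $n=10$ and $M\cong E_8\oplus A_2$.
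\item[(b)] $n=11$ and $M\cong D_5\oplus E_6$, or $n=12$ and $M\cong E_6\oplus E_6$.
\item[(c)] $n=13$, $C=D_5\oplus E_6$, and $U$ has root system $E_6^4$.
\item[(d)] $n\in\{14,15,16\}$, $C=A_{16-n}$, and $U$ has rank $16$.
\item[(e)] $n=17$, and $C=D_7$ lies in a component $D_r$ of $U$ with $r\geq8$.
\item[(f)] $n\in\{18,19,20\}$, $C=D_4\oplus A_{20-n}$, and $U$ has root system $D_4^6$.
\item[(g)] $n=21$, $C=A_1^3$, and $U$ has root system $A_1^{24}$.
\item[(h)] $n\in\{22,23\}$, $N=M$, $C$ is $A_2(2)$ or $[4]$, and $U$ is the Leech lattice.
\end{enumerate}
\end{proposition}
\begin{proof}
We go through Table~\ref{tab:C}, using Corollary~\ref{cor:forbid} and the list \eqref{eq:niemeier}. When $C$ is a root lattice, we call a component of $U$ \textit{free} if it contains no irreducible summand of $C$. Free components lie in $M$.

\smallskip\noindent\textit{The entries with $|Q|=16$.} If $C$ is $E_7$ or $E_6$, then $U=E_8^2$ and we get (a). The other entries are (d).

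\smallskip\noindent\textit{The entries with $\rk U=16$ and $|Q|\in\{8,9\}$.} If $U=D_{16}^+$, then $C$ involves at most seven coordinates and $M\supset D_9$, which is excluded. So $U=E_8^2$. No component is free, since $M$ contains no $E_7$. Hence the two summands of $C$ lie in different components. For $n=10$ we get $M\supset E_6$, which is excluded as $|Q|=8$. For $n=11,12$ we get (b).

\smallskip\noindent\textit{The entries with $\rk U=24$ in which $C$ has a summand $E_6$.} The other summand is $0$, $D_4$, $D_5$ or $D_7$, and $|Q|\in\{8,9\}$. There are six root systems with a component of type $E$.
\begin{itemize}
\item In $A_{17}E_7$ and $A_{11}D_7E_6$ the component of type $A$ is free, so $M\supset A_9$.
\item In $E_8^3$ and $D_{10}E_7^2$ some component is free, so $M$ contains $E_7$ or $D_9$.
\item In $D_{16}E_8$ at most seven coordinates of $D_{16}$ are involved, so $M\supset D_9$.
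\end{itemize}
Only $E_6^4$ remains. It contains no $D_7$, which excludes $n=11$. It has a free component, so $|Q|\neq 8$, which excludes $n=14$ and $n=18$. We are left with (c).

\smallskip\noindent\textit{The entry $C=D_9\oplus A_2$.} Here $|Q|=9$, and $U$ has a component $D_r$ with $r\geq9$. For $D_{24}$ and $D_{12}^2$ we get $M\supset D_9$. For $D_{10}E_7^2$ we get $M\supset E_7$, and for $A_{15}D_9$ we get $M\supset A_{12}$. For $D_{16}E_8$, either $E_8$ is free or $M\supset D_7\supset D_6$. All of these are excluded.

\smallskip\noindent\textit{The entry $C=D_7$.} Here $|Q|=8$. If the component containing $C$ is $D_7$ or $E_8$, then the root system is $A_{11}D_7E_6$, $E_8^3$ or $D_{16}E_8$, and a free component contains $A_8$ or $E_6$. So (e) holds.

\smallskip\noindent\textit{The entries with $|Q|=4$.} The root system contains $D_4$. Suppose that it is not $D_4^6$. If it has at least three components, then by \eqref{eq:niemeier} at least three of them contain $A_4$, and one of those is free. Otherwise it has a component $A_r$ or $D_r$ with $r\geq12$, in which $C$ involves at most seven coordinates. In both cases $M\supset A_4$, which is excluded. So (f) holds.

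\smallskip\noindent\textit{The entries with $|Q|=2$.} Here $C$ is $A_1^3$ or $A_2$. Suppose that the root system is not $A_1^{24}$. Then every component contains $A_2$, so none is free and there are at most three. If there are three, each contains one summand of $A_1^3$. One of them has rank at least $8$, and the complement of a root in it contains $A_2$. If there are at most two, one is $A_r$ or $D_r$ with $r\geq12$, and $C$ involves at most six of its coordinates. In both cases $M\supset A_2$, which is excluded. Since $A_1^{24}$ contains no $A_2$, we get (g).

\smallskip\noindent\textit{The entries with $|Q|=1$.} We average over the roots, as in \cite[Lemma 7.4]{AEKS} and \cite[Lemma 2.2]{Ked}. Suppose that $U$ has roots. By \eqref{eq:venkov}, the mean norm of their projections to $C\otimes\R$ is $\rk C/12$. This is $1/6$ for $C=A_2(2)$ and $1/12$ for $C=[4]$. The projections lie in $C^\vee$, and they are nonzero because $C^\perp=N$ is rootless. But the minimal norm of $C^\vee$ is $1/3$ in the first case and $1/4$ in the second. This contradiction gives (h).
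\end{proof}

\subsection{Lattices of rank 9, 10 and 14}

\begin{lemma}\label{lem:14}
If $n=14$, then $M$ can be chosen isometric to $E_8\oplus E_6$.
\end{lemma}
\begin{proof}
We are in case (d), and there is nothing to prove if $U=E_8^2$. Let $U=D_{16}^+=D_{16}+\Z\sigma$, where $\sigma=(\frac12,\dots,\frac12)$. Up to the Weyl group,
\[
M=\{x\in D_{16}^+ \mid x_{14}=x_{15}=x_{16}\}=D_{13}+\Z\sigma .
\]
Put $a_i=\pi(e_i-e_1)$ for $1\leq i\leq13$, and $b=\pi(2e_1)$. Regularity means that $a_i\neq a_j$ and $a_i\neq-a_j-b$ for $i\neq j$. So the involution $a\mapsto-a-b$ has at least $13$ orbits on the $16$ elements of $Q$, and hence at least $10$ fixed points. Its fixed points form a coset of the $2$-torsion subgroup. It follows that $Q\cong\F_2^4$ and $b=0$, and that $\pi(x)=\sum x_ia_i$ for $x\in D_{13}$.

The three elements of $Q$ different from all the $a_i$ lie in an affine hyperplane, on which some nonzero linear form $\ell\colon Q\to\F_2$ is constant. The other fibre of $\ell$ is $\{a_i\mid i\in H\}$ for a set $H$ of eight indices. We claim that
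\begin{equation}\label{eq:parity}
\ell(\pi(x))\equiv\sum_{i\in H}x_i \pmod 2\qquad\text{for } x\in M\cap\Z^{16}=D_{13}+2\Z\sigma .
\end{equation}
For $x\in D_{13}$ this holds because $\sum x_i$ is even. For $x=2\sigma$ both sides vanish.

Let $P$ be the projection of $N$ to $\R^H$, and let $P'$ be its projection to the orthogonal complement of $\R^H$ in $N\otimes\R$. We have $P+D_8\subset D_8^\vee$. By \eqref{eq:parity}, the vectors of $P+D_8$ with integer coordinates lie in $D_8$. Its other vectors have coordinates in $\frac12+\Z$, so they also have even norm. Thus $P+D_8$ is an even overlattice of $D_8$, and it lies in a copy of $E_8$. As $N$ and $P$ are even, so is $P'$.

Hence $E_8\oplus P'$ is an even overlattice of $N$. A maximal even overlattice of it has the form $E_8\oplus P''$, and it has determinant $3$ by Proposition~\ref{prop:M}. The only even lattice of rank $6$ and determinant $3$ is $E_6$, so $P''\cong E_6$.
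\end{proof}

\begin{proposition}\label{prop:low}
If $n\in\{9,10,14\}$, then $N\cong\Lambda_n$.
\end{proposition}
\begin{proof}
Let $R_0\subset\dots\subset R_6$ be the chain $0\subset A_1\subset A_2\subset A_3\subset D_4\subset D_5\subset E_6$, with determinants $1,2,3,4,4,4,3$. By Proposition~\ref{prop:M} and Lemma~\ref{lem:14} we may take $M=E_8\oplus R_{n-8}$, and then $|Q|=16$. Lemma~\ref{lem:order} gives $\pi(E_8)=Q$. So for $0\leq j\leq n-8$ the lattice $N_j=N\cap(E_8\oplus R_j)$ has determinant $256\det R_j=\lambda_{8+j}$. By Theorem~\ref{thm:low} we have $N_0\cong\Lambda_8$. Every $N_j$ thus has minimal norm $4$, and it is laminated by induction on $j$. We conclude by Theorem~\ref{thm:lam}.
\end{proof}

\subsection{Lattices of rank 11, 12 and 13}

\begin{proposition}\label{prop:mid}
If $n\in\{11,12,13\}$, then $N\cong K_n$.
\end{proposition}
\begin{proof}
In each case $|Q|=9$ and $M\supset E_6$, so we may identify $Q$ with $\F_3^2$ by Proposition~\ref{prop:E6}. We show that $M$ is unique up to isometry, and that $\Or(M)$ acts transitively on the regular homomorphisms $M\to\F_3^2$. Then $N=\ker\pi$ is unique up to isometry. It must be $K_n$, which is rootless of determinant $\delta_n$.

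If $n=12$, then $M=E_6\oplus E_6$, and we apply Proposition~\ref{prop:E6}(2) to each summand.

If $n=11$, then $M=D_5\oplus E_6$. By Lemma~\ref{lem:order}(2), the elements $\pi(e_1),\dots,\pi(e_5)$ represent the five classes of $\F_3^2/\{\pm1\}$. So the restriction of $\pi$ to $D_5$ is unique up to a signed permutation of the coordinates. We apply Proposition~\ref{prop:E6}(2) to the other summand.

Let $n=13$. The group $\Or(U)$ induces all permutations of the four components of $U$ \cite[Table 16.1]{CS}, and all copies of $D_5$ in $E_6$ are conjugate under $W(E_6)$. Hence $M$ is unique. We may assume that $C$ is the sum of the first component and a copy of $D_5$ in the second.

The nonzero classes of $E_6^\vee/E_6$ have norm $4/3$ modulo $2$. So if two of the four projections of a vector of $U$ lie in $E_6$, then all four do. In particular, the sum $R$ of the last two components is primitive. Thus $M=R+\Z g$ for some $g=(0,g_2,g_3,g_4)$ with $g_i\in E_6^\vee$. If $g_3\in E_6$, then $g_2,g_4\in E_6$ and $R$ is an orthogonal summand of $M$. This is impossible, since $\det R=9$ and $\det M=12$. Therefore $g_3\notin E_6$.

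Let $\pi,\pi'\colon M\to\F_3^2$ be regular. By Proposition~\ref{prop:E6}(2), after applying an element of $W(R)$ we may assume that they agree on $R$. Apply Proposition~\ref{prop:E6}(3) to the third component, with $\varpi=g_3$ and $a=\pi'(g)-\pi(g)$. We obtain $\gamma\in W(R)$ such that $\pi\circ\gamma$ and $\pi'$ agree on $R$ and on $g$.
\end{proof}

\subsection{Lattices of rank at least 15}

\begin{proposition}\label{prop:section}
If $15\leq n\leq 21$, then $N$ has a sublattice of rank $n-1$ and determinant $\delta_{n-1}$.
\end{proposition}
\begin{proof}
By cases (d)--(g) of Proposition~\ref{prop:M}, we can enlarge $C$ to a root lattice $C'\subset U$ as follows.
\[
\begin{array}{lccccccc}
\toprule
n&15&16&17&18&19&20&21\\
\midrule
C&A_1&0&D_7&D_4\oplus A_2&D_4\oplus A_1&D_4&A_1^3\\
C'&A_2&A_1&D_8&D_4\oplus A_3&D_4\oplus A_2&D_4\oplus A_1&A_1^4\\
|Q|&16&16&8&4&4&4&2\\
|Q|^2\det C'&768&512&256&256&192&128&64\\
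\bottomrule
\end{array}
\]
We check that $C'$ is primitive. For $n=15,16,19,20$ it is a maximal lattice. For $n=17$ its proper even overlattices are copies of $E_8$, which do not fit in a component $D_r$. For $n=18$ it is primitive in a sum $R$ of two components of $D_4^6$, and for $n=21$ it is a sum $R$ of four components of $A_1^{24}$. In these two cases every class of $R^\vee/R$ contains a vector of norm at most $2$, so $R$ is primitive in $U$.

Hence $M'=(C')^\perp\subset M$ has determinant $\det C'$. We claim that $M'$ contains $A_{|Q|/2}$. For $n=15,16$ it contains $E_8$ or $D_{13}$, and so $A_8$. For $n=17$ the root system of $U$ is one of $D_{24}$, $D_{16}E_8$, $D_{12}^2$, $A_{15}D_9$, $D_{10}E_7^2$, $D_8^3$, and each has a copy of $A_4$ orthogonal to $C'$. For $n\geq18$ the lattice $M'$ contains a component of $U$, which is $D_4$ if $|Q|=4$ and $A_1$ if $|Q|=2$.

By Lemma~\ref{lem:order}(1), the subgroup $\pi(M')$ has more than $|Q|/2$ elements, so it equals $Q$. Therefore $N\cap M'$ has determinant $|Q|^2\det C'=\delta_{n-1}$.
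\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ be a rootless lattice of rank $n$ and determinant $\delta_n$, with $1\leq n\leq 23$. Then $N\cong K_n$ if $n\in\{11,12,13\}$, and $N\cong\Lambda_n$ otherwise.
\end{theorem}
\begin{proof}
For $n\leq14$ this follows from Theorem~\ref{thm:low} and Propositions~\ref{prop:low} and~\ref{prop:mid}.

For $15\leq n\leq21$ we use induction on $n$. By Proposition~\ref{prop:section}, the lattice $N$ contains $\Lambda_{n-1}$. It has minimal norm $4$ and determinant $\lambda_n$, so it is laminated. Theorem~\ref{thm:lam} gives $N\cong\Lambda_n$.

For $n=22,23$, Proposition~\ref{prop:M} shows that $N$ is the complement of $A_2(2)$ or of $[4]$ in the Leech lattice. The Conway group is transitive on the vectors of norm $4$, and on the triangles whose three sides have norm $4$ \cite[Chapter 10, \S3]{CS}. So $N$ is unique up to isometry, and $N\cong\Lambda_n$.
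\end{proof}

\section{Determinants of rootless lattices of rank 22 and 23}\label{sec:det}

In this section we use coordinates on two unimodular lattices of rank $24$; see \cite[Chapters 4 and 16]{CS}.

The lattice $U_1$ with root system $A_1^{24}$ has roots $\pm r_1,\dots,\pm r_{24}$. It consists of the vectors $v=\frac12\sum c_ir_i$ such that $c\in\Z^{24}$ reduces modulo $2$ to a word of the extended Golay code. The reduction of $(c_2,\dots,c_{24})$ then runs through the Golay code of length $23$, whose weights are $0,7,8,11,12,15,16,23$. We have
\begin{equation}\label{eq:A1}
\det\langle r_1,v\rangle=c_2^2+\dots+c_{24}^2 ,
\end{equation}
and $\langle r_1,v\rangle^\perp$ is rootless if and only if $c_2,\dots,c_{24}$ are all nonzero.

We realize the Leech lattice in $\Z^{24}$ with the form $\frac18\sum x_iy_i$, numbering the coordinates so that $\{13,\dots,24\}$ is a dodecad. Put $\mathbf 1=(1,\dots,1)$. For $a\in\Z^{24}$, the Leech lattice contains $4a$ if $\sum a_i$ is even and $\mathbf 1+4a$ if $\sum a_i$ is odd. For even $k$ it also contains the vectors $z_k$ supported on the dodecad, with $k$ entries $-2$ and $12-k$ entries $2$.

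\begin{proposition}\label{prop:exist}
If $d\equiv0,3\pmod4$, $d\geq12$ and $d\neq19,43$, then $d\in\cS_{22}$.
\end{proposition}
\begin{proof}
Choose a word of weight $w\in\{23,16,12,11\}$ in the Golay code of length $23$. Let $c_2,\dots,c_{24}$ be equal to $1$ on its support and to $2$ elsewhere. The sum in \eqref{eq:A1} is $92-3w$, that is $23$, $44$, $56$ or $59$. Every positive integer congruent to $3$ modulo $8$ is a sum of three odd squares. So by changing three of the entries $1$ we can add any nonnegative multiple of $8$ to this sum. Some $c_i$ with $i\geq 2$ is still equal to $1$, which makes $\langle r_1,v\rangle$ primitive in $U_1$. Its complement is rootless of rank $22$ and has the same determinant.

This covers every $d$ in the statement except
\[
12,\ 15,\ 16,\ 20,\ 24,\ 27,\ 28,\ 32,\ 35,\ 36,\ 40,\ 48,\ 51 .
\]
For each of these other than $48$, Table~\ref{tab:leech} gives a sublattice of rank $2$ and determinant $d$ of the Leech lattice. It is primitive. Indeed, $51$ is squarefree, and for $d\leq 40$ a proper overlattice in the Leech lattice would be rootless of determinant at most $10<\delta_2$. We take its complement. For $d=48$ we take a sublattice of index $2$ in $\Lambda_{22}$.
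\end{proof}

\begin{proposition}\label{prop:nonexist}
There is no rootless lattice of rank $22$ and determinant $19$ or $43$.
\end{proposition}
\begin{proof}
Let $N$ be such a lattice, of determinant $p$. Let $C=\langle r,v\rangle$ with $r^2=2$, $(r,v)=1$ and $v^2=(p+1)/2$. The two nondegenerate quadratic forms on $\Z/p\Z$ have different signatures, so $q_C\cong-q_N$. Thus $N=C^\perp$ in an even unimodular lattice $U$ of rank $24$ with roots. The vector $v'=v-r/2$ has norm $p/2\leq 43/2$. Since $N$ is rootless, $v'$ has nonzero integral product with every root orthogonal to $r$.

Let $R\subset r^\perp$ be an irreducible root lattice of rank $k$ and Coxeter number $h$. Up to $W(R)$, the projection of $v'$ to $R\otimes\R$ is the sum of the Weyl vector $\rho$ and a dominant weight. Its norm is therefore at least $\rho^2=kh(h+1)/12$.

If the component of $U$ containing $r$ has rank at least $12$, we can take $R=A_9$, and we get $(v')^2\geq165/2$. So the other components have total rank at least $13$. If their Coxeter number is at least $4$, they give $(v')^2\geq 13\cdot20/12>43/2$. If it is $3$, they form $A_2^{11}$ and give $(v')^2\geq22$. Hence $U=U_1$, and we may assume that $r=r_1$.

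Now $p$ equals the sum in \eqref{eq:A1}, in which all terms are nonzero. Let $w$ be the number of odd terms. If $w\leq16$, then $p\geq92-3w\geq44$. If $w=23$, then $p\equiv7\pmod 8$. Neither holds for $p=19$ or $p=43$.
\end{proof}

\begin{theorem}\label{thm:det}
We have
\[
\cS_{22}=\{d\geq12\mid d\equiv0,3 \ (\mathrm{mod}\ 4)\}\setminus\{19,43\},\qquad \cS_{23}=\{d\geq4\mid d \text{ even}\}.
\]
\end{theorem}
\begin{proof}
An even lattice of rank $2k$ satisfies $(-1)^k\det\equiv0,1\pmod4$, and an even lattice of odd rank has even determinant. The lower bounds $12$ and $4$ are the cases $n=22,23$ of \cite[Theorem 1.1]{Ked}. The first equality now follows from Propositions~\ref{prop:exist} and~\ref{prop:nonexist}.

For the second, let $d\geq4$ be even. The numbers $a(2a+1)$ with $a\in\Z$ are the triangular numbers, so by Gauss's theorem $d-3=\sum_{i=1}^3a_i(2a_i+1)$ for some integers $a_i$. The sum $a_1+a_2+a_3$ is odd. Hence $\mathbf 1+4(a_1,a_2,a_3,0,\dots,0)$ is a vector of norm $d$ in the Leech lattice. It has a coordinate equal to $1$, so it is primitive, and its complement has determinant $d$.
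\end{proof}

\begin{corollary}\label{cor:asym}
We have $\cS_{23}=\cS_1$ and $\cS_{22}=\cS_2\sqcup\{67,163\}$.
\end{corollary}
\begin{proof}
The first equality is clear. A positive integer $d\equiv0,3\pmod 4$ lies in $\cS_2$ if and only if there is a positive definite binary quadratic form of discriminant $-d$, primitive or not, that is not equivalent to the principal form. By the Heegner--Baker--Stark theorem, this fails exactly for $d=3,4,7,8,11,19,43,67,163$.
\end{proof}

\begin{remark}
Lattices of determinant $67$ and $163$ are obtained from a word of weight $11$, by taking $(c_2,\dots,c_{24})$ of shape $(3,1^{10},2^{12})$ and $(9,5,1^9,2^{12})$, respectively. They do not embed in the Leech lattice, since their complements would be rootless of rank $2$ with the same determinant.
\end{remark}

\section{Symplectic actions on K3 surfaces and cubic fourfolds}\label{sec:geom}

In this section $(G,n)$ is either $(\Z/3\Z,12)$ or $((\Z/2\Z)^4,15)$. By Nikulin \cite{NikK3}, the group $G$ acts faithfully and symplectically on some complex K3 surface $X$. For any such action, let $\Omega_G\subset H^2(X,\Z)$ be the orthogonal complement of the invariant classes. Then $\Omega_G\subset\NS(X)$, the lattice $\Omega_G(-1)$ is rootless of rank $n$ and determinant $\delta_n$, and $G$ acts faithfully on $\Omega_G$ and trivially on its discriminant group. Garbagnati--Sarti \cite{GS,GS2} identified these two lattices with $K_{12}$ and $\Lambda_{15}$. Theorem~\ref{thm:main} allows one to recognize them from two integers.

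\begin{corollary}\label{cor:geom}
Let $(G,n)$ be as above.
\begin{enumerate}
\item Let $X$ be a complex K3 surface with an ample class $h$. Then $G$ acts faithfully and symplectically on $X$ fixing $h$ if and only if $h^\perp\subset\NS(X)$ has a sublattice of rank $n$ whose determinant has absolute value $\delta_n$.
\item Let $Y$ be a smooth complex cubic fourfold. If the lattice of primitive Hodge classes in $H^4(Y,\Z)$ has a sublattice of rank $n$ and determinant $\delta_n$, then $G$ acts faithfully on $Y$, and it acts trivially on $H^{3,1}(Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The condition in (1) is necessary, as $\Omega_G$ is such a sublattice. Conversely, let $S$ be a sublattice as in (1) or (2). Up to sign it is even, positive definite and rootless. This follows from the Hodge index theorem and Riemann--Roch in case (1), and from \cite{Voi} in case (2). By Theorem~\ref{thm:main}, the lattice $S$ is isometric to $\Omega_G$ up to sign. So $G$ acts faithfully on $S$ and trivially on $S^\vee/S$.

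This action extends to the middle cohomology by the identity on $S^\perp$. The extension consists of Hodge isometries that fix the transcendental classes. They also fix $h$ in case (1), and the square of the hyperplane class in case (2). By the Torelli theorems for K3 surfaces \cite[Chapter 7]{Huy} and for cubic fourfolds \cite{Voi,Zhe}, each such isometry is induced by a unique automorphism.
\end{proof}

\appendix
\section{Table of sublattices of rank two of the Leech lattice}

We use the coordinates of Section~\ref{sec:det}. The last column lists $x^2$, $(x,y)$ and $y^2$.

\begin{table}[ht]
\caption{Sublattices $\langle x,y\rangle$ of determinant $d$ of the Leech lattice.}\label{tab:leech}
\begin{tabular}{llll}
\toprule
$d$&$x$&$y$&Gram matrix\\
\midrule
12&$4(e_1+e_2)$&$4(e_1+e_3)$&$4,2,4$\\
15&$4(e_1+e_2)$&$\mathbf 1-4e_3$&$4,1,4$\\
16&$4(e_1+e_2)$&$4(e_1-e_2)$&$4,0,4$\\
20&$\mathbf 1+4e_1$&$4(e_1-e_2)$&$6,2,4$\\
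24&$\mathbf 1+4e_1$&$4(e_2-e_3)$&$6,0,4$\\
27&$\mathbf 1+4e_1$&$z_0$&$6,3,6$\\
28&$4(e_1+e_2)$&$4(e_2+e_3+e_4+e_5)$&$4,2,8$\\
32&$\mathbf 1+4e_1$&$z_2$&$6,2,6$\\
35&$\mathbf 1+4e_1$&$z_4$&$6,1,6$\\
36&$\mathbf 1+4e_1$&$z_6$&$6,0,6$\\
40&$4(e_1+e_2)$&$z_0+4(e_3-e_4)$&$4,0,10$\\
51&$\mathbf 1+4e_1$&$z_0+4(e_3-e_4)$&$6,3,10$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
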